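\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\bv}{\mathbf{v}}

\title{A short proof of the Tait--Tobin theorem on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tait and Tobin that, for large $n$, the join of $K_2$ and $P_{n-2}$ is the only planar graph on $n$ vertices of maximum spectral radius. The proof works for all $n\geq 303$. We sum the eigenvector equation over three sets: the two vertices of largest entry, their common neighbors, and everything else. This gives one inequality for planar graphs, from which the extremal graph can be read off. An easier version of the argument gives the corresponding theorem for outerplanar graphs.
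\end{abstract}

\section{Introduction}

A basic task of \emph{spectral extremal graph theory} is to find, in a given family, the graph whose adjacency matrix has the largest eigenvalue. For planar and outerplanar graphs the answers were predicted in the early 1990s. Below, $+$ denotes the join and $P_m$ is the path on $m$ vertices.

\begin{conjecture}[Boots--Royle 1991 \cite{BR}, Cao--Vince 1993 \cite{CV}]\label{conj:planar}
For $n\geq 9$, the spectral radius of an $n$-vertex planar graph is maximized only by $K_2+P_{n-2}$.
\end{conjecture}

\begin{conjecture}[Cvetkovi\'c--Rowlinson 1990 \cite{CR}]\label{conj:outer}
The spectral radius of an $n$-vertex outerplanar graph is maximized only by $K_1+P_{n-1}$.
\end{conjecture}

Tait and Tobin \cite{TT} proved both statements for sufficiently large $n$, the planar one being their main theorem. We give a new proof of that theorem, valid for $n\geq 303$. As a warm-up we also prove Conjecture~\ref{conj:outer} for $n\geq 197$.

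The idea is as follows. Call a vertex of a planar graph exceptional if it is neither one of the two vertices of largest eigenvector entry nor a common neighbor of them. We bound $(\lambda-1)(\lambda-2)$, where $\lambda$ is the spectral radius, by a sum of contributions from the vertices. A common neighbor contributes $2$, while an exceptional vertex contributes at most about $3/2$. For $K_2+P_{n-2}$ this quantity is $2(n-2)-o(1)$, so an extremal graph cannot have even one exceptional vertex. We do not need to find the approximate structure of the graph first, to triangulate it, or to move any edges.

\subsection{History and motivation}

The eigenvalues of planar graphs were considered by Schwenk and Wilson \cite{SW}, and Boots and Royle \cite{BR} came to the problem from the study of geographical networks. A sequence of upper bounds, starting with Hong's \cite{Hong}, led to the bound $2+\sqrt{2n-6}$ of Ellingham and Zha \cite{EZ}. The latter paper also reports an unpublished proof of Conjecture~\ref{conj:planar} for large $n$ by Guiduli and Hayes.

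The proof of Tait and Tobin \cite{TT} separates the large eigenvector entries from the small ones, finds two vertices of nearly full degree, and then improves the graph by local changes. Zhai, Fang and Lin \cite{ZFL} treated all surfaces, and in the plane they obtained the explicit range $n\geq 4.5\times 10^6$. Both problems have now been settled for every $n$. Lin and Ning \cite{LN} showed that Conjecture~\ref{conj:outer} fails only for $n=6$, and Liu, Ning and Wang \cite{LNW} proved Conjecture~\ref{conj:planar} in full. For $n\geq 15$, the argument in \cite{LNW} relocates vertices of degree three in an extremal triangulation, derives constraints on the three largest eigenvector entries, and uses them to force two dominating vertices in turn. The results of \cite{LN,LNW} cover small orders that we do not reach. Our contribution is the simplicity of the proof.

Several ingredients come from earlier work. The partition of the vertex set in Section~\ref{sec:planar}, the use of $K_{3,3}$ to limit adjacency to the common neighborhood, and the final identification of the path are from \cite{TT}, where the partition is used after the approximate structure has been found. Summing the eigenvector equation over a neighborhood is a standard device, which \cite{TT} credits to Favaron, Mah\'eo and Sacl\'e \cite{FMS}. Lemma~\ref{lem:lower} is the usual quotient matrix bound, and its planar case is also used in \cite{LNW}. The new step is Lemma~\ref{lem:A}, which bounds the total weight of the exceptional vertices in an arbitrary planar graph.

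\subsection{Notation and preliminaries}

For a graph $G$ and a set $S\subseteq V(G)$, let $e(S)$ be the number of edges inside $S$, and let $d_S(z)=|N(z)\cap S|$. We write $\lambda=\lambda_1(G)$ for the largest eigenvalue of the adjacency matrix, $\bv$ for a nonnegative eigenvector belonging to it, and $\bv(S)=\sum_{z\in S}\bv_z$. Adding the equations $\lambda\bv_y=\sum_{z\sim y}\bv_z$ over $y\in S$ gives
\begin{equation}\label{eq:sum}
\lambda\,\bv(S)=\sum_{z\in V(G)}d_S(z)\,\bv_z .
\end{equation}
If $M$ is the adjacency matrix of a graph $H$, then every real vector $\mathbf z$ satisfies the Rayleigh inequality
\begin{equation}\label{eq:rayleigh}
\mathbf z^tM\mathbf z\leq\lambda_1(H)\,\mathbf z^t\mathbf z .
\end{equation}
By the Perron--Frobenius Theorem, a proper subgraph of a connected graph has strictly smaller spectral radius.

A planar graph has no $K_5$ or $K_{3,3}$ minor. If it has $t\geq 3$ vertices, it has at most $3t-6$ edges, and so the bound $3t-3$ holds for every $t\geq1$. An outerplanar graph has no $K_4$ or $K_{2,3}$ minor, and if it has $t$ vertices, it has at most $2t$ edges.

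\subsection{Applying \eqref{eq:rayleigh}}

One test vector provides the lower bound for both problems.

\begin{lemma}\label{lem:lower}
Let $k\in\{1,2\}$ and $m\geq2$. If $\lambda\geq\lambda_1(K_k+P_m)$, then $\lambda\geq2$ and
\[
km\leq(\lambda-k+1)\Bigl(\lambda-2+\frac2m\Bigr).
\]
\end{lemma}

\begin{proof}
Since $K_k+P_m$ contains a triangle, $\lambda\geq2$. Give the path vertices the value $1$ and the other $k$ vertices the value $s=m/(\lambda-k+1)$. By \eqref{eq:rayleigh},
\[
k(k-1)s^2+2kms+2(m-1)\leq\lambda(ks^2+m).
\]
As $(\lambda-k+1)s=m$, this simplifies to $kms\leq(\lambda-2)m+2$, which is the claim.
\end{proof}

\subsection{Outline of the paper}

Section~\ref{sec:outer} shows the method on outerplanar graphs. Section~\ref{sec:planar} proves the main theorem and can be read without Section~\ref{sec:outer}.

\section{Outerplanar graphs of maximum spectral radius}\label{sec:outer}

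In this section $G$ is an outerplanar graph on $n$ vertices with at least one edge. Let $x$ be a vertex of largest eigenvector entry, and scale so that $\bv_x=1$. Put $B=N(x)$ and $A=V(G)\setminus(B\cup\{x\})$.

\begin{lemma}\label{lem:outer}
$\lambda(\lambda-2)\leq n-1-(1-12/\lambda)|A|$.
\end{lemma}

\begin{proof}
There is no $K_{2,3}$ in $G$, so $d_B(z)\leq2$ for all $z\neq x$. Applying \eqref{eq:sum} to $\{x\}$, $B$ and $A$ gives
\[
\lambda=\bv(B),\qquad
\lambda\bv(B)\leq|B|+2\bv(B)+2\bv(A),\qquad
\lambda\bv(A)\leq 2|A|+2e(A)\leq6|A|.
\]
Hence $\lambda(\lambda-2)\leq|B|+12|A|/\lambda$, and $|B|=n-1-|A|$.
\end{proof}

\begin{theorem}
If $n\geq197$, then every outerplanar graph $G$ on $n$ vertices other than $K_1+P_{n-1}$ has $\lambda_1(G)<\lambda_1(K_1+P_{n-1})$.
\end{theorem}

\begin{proof}
Put $m=n-1\geq196$ and suppose that $\lambda\geq\lambda_1(K_1+P_m)$. Lemma~\ref{lem:lower} gives $m\leq\lambda(\lambda-2)+2\lambda/m$, which forces $\lambda>15$. By Lemma~\ref{lem:outer}, $\lambda(\lambda-2)\leq m-|A|/5$. Therefore
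\[
\frac{|A|}5\leq\frac{2\lambda}m\leq\frac2{\lambda-2}<\frac15,
\]
and $A$ is empty. The graph $G-x$ has maximum degree at most $2$, and a cycle in it would give a $K_4$ minor. So $G$ is a subgraph of $K_1+P_m$, and the assumption on $\lambda$ shows that it is the whole graph.
\end{proof}

\section{Planar graphs of maximum spectral radius}\label{sec:planar}

Now let $G$ be any planar graph on $n\geq3$ vertices. Choose distinct vertices $x$ and $w$ such that $\bv_x\geq\bv_w\geq\bv_z$ for all other vertices $z$, and scale so that
\[
\bv_x+\bv_w=1 .
\]
In particular, $\bv_w\leq1/2$. Put
\[
B=N(x)\cap N(w),\qquad A=V(G)\setminus(B\cup\{x,w\}),
\]
and let $\delta=1$ if $x\sim w$ and $\delta=0$ otherwise. We first bound the weight of $A$ (Lemmas~\ref{lem:two} and~\ref{lem:A}) and then turn this into a bound on $\lambda$ (Lemma~\ref{lem:main}). The theorem follows by comparison with Lemma~\ref{lem:lower}.

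\begin{lemma}\label{lem:two}
If $C\subseteq A\cup B$ induces a connected subgraph, then at most two vertices of $B\setminus C$ have a neighbor in $C$. In particular, $d_B(z)\leq2$ for every $z\in A\cup B$.
\end{lemma}

\begin{proof}
Three such vertices would form one side of a $K_{3,3}$ minor, with $x$, $w$ and the contracted set $C$ as the other side.
\end{proof}

The next lemma says that, apart from replacing $\lambda$ by $\lambda-3$, we may treat each vertex of $A$ as if it had only three neighbors, each of entry $1/2$.

\begin{lemma}\label{lem:A}
$(\lambda-3)\,\bv(A)\leq\frac32|A|$.
\end{lemma}

\begin{proof}
It suffices to prove the inequality with $A$ replaced by the vertex set $C$ of a component of $G[A]$. Let $r=|C|$, and let $f$ be the number of edges with exactly one end in $C$. A vertex of $C$ has at most one neighbor in $\{x,w\}$ and at most two in $B$, so $f\leq3r$.

Let $D$ be the set of vertices of $B$ with a neighbor in $C$. By Lemma~\ref{lem:two}, $|D|\leq2$. The planar graph induced by $C\cup D\cup\{x,w\}$ contains all edges meeting $C$, as well as $2|D|$ edges between $D$ and $\{x,w\}$. Thus $e(C)+f+2|D|\leq3(r+|D|+2)-6$, and so
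\begin{equation}\label{eq:edges}
e(C)+f\leq3r+2 .
\end{equation}

List the vertices of $C$ as $z_1,\dots,z_r$ in order of nonincreasing eigenvector entry, and put $C_j=\{z_1,\dots,z_j\}$. The sum of $d_C(z)$ over $z\in C_j$ counts the edges inside $C_j$ twice and the other edges inside $C$ at most once. Using $e(C_j)\leq3j-3$ and \eqref{eq:edges}, we get
\[
s_j:=\sum_{z\in C_j}\bigl(d_C(z)-3\bigr)\leq e(C)+e(C_j)-3j\leq e(C)-3\leq3r-f
\]
for $1\leq j\leq r$. Since $3r-f\geq0$, summation by parts gives
\begin{equation}\label{eq:inside}
\sum_{z\in C}\bigl(d_C(z)-3\bigr)\bv_z
=\sum_{j=1}^{r-1}s_j(\bv_{z_j}-\bv_{z_{j+1}})+s_r\bv_{z_r}
\leq(3r-f)\bv_{z_1}\leq(3r-f)\bv_w .
\end{equation}
Of the $f$ edges leaving $C$, at most $r$ end at $x$, and the others end at vertices of entry at most $\bv_w$. Hence
\begin{equation}\label{eq:outside}
\sum_{z\notin C}d_C(z)\,\bv_z\leq f\bv_w+r(\bv_x-\bv_w).
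\end{equation}
Adding \eqref{eq:inside} and \eqref{eq:outside} and using \eqref{eq:sum}, we obtain
\[
(\lambda-3)\,\bv(C)\leq r(\bv_x+2\bv_w)=r(1+\bv_w)\leq\tfrac32r .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:main}
If $\lambda>3$, then
\[
(\lambda-\delta)(\lambda-2)\leq2(n-2)-\frac{\lambda-18}{2(\lambda-3)}\,|A| .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:sum} to $\{x,w\}$ and to $B$. Each vertex of $A$ has at most one neighbor in $\{x,w\}$, and each vertex of $A\cup B$ has at most two neighbors in $B$. As $\bv_x+\bv_w=1$, this gives
\[
\lambda\leq\delta+2\bv(B)+\bv(A)
\qquad\text{and}\qquad
\lambda\bv(B)\leq|B|+2\bv(B)+2\bv(A).
\]
Eliminating $\bv(B)$ and then applying Lemma~\ref{lem:A}, we find
\[
(\lambda-\delta)(\lambda-2)\leq2|B|+(\lambda+2)\bv(A)\leq2|B|+\frac{3(\lambda+2)}{2(\lambda-3)}\,|A| .
\]
Now substitute $|B|=n-2-|A|$.
\end{proof}

\begin{theorem}
If $n\geq303$, then every planar graph $G$ on $n$ vertices other than $K_2+P_{n-2}$ has $\lambda_1(G)<\lambda_1(K_2+P_{n-2})$.
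\end{theorem}

\begin{proof}
Put $m=n-2\geq301$ and suppose that $\lambda\geq\lambda_1(K_2+P_m)$. By Lemma~\ref{lem:lower}, we have $\lambda\geq2$ and
\begin{equation}\label{eq:lower}
2m\leq(\lambda-1)(\lambda-2)+\frac{2(\lambda-1)}m .
\end{equation}
If $\lambda\leq26$, the right side is less than $601$, which is impossible. So $\lambda>26$, and therefore $\frac{\lambda-18}{2(\lambda-3)}>\frac4{23}>\frac16$. Lemma~\ref{lem:main} now gives
\begin{equation}\label{eq:upper}
(\lambda-1)(\lambda-2)\leq2m-\frac{|A|}6-(1-\delta)(\lambda-2).
\end{equation}
In particular, $(\lambda-1)(\lambda-2)\leq2m$. Comparing \eqref{eq:lower} with \eqref{eq:upper} yields
\[
\frac{|A|}6+(1-\delta)(\lambda-2)\leq\frac{2(\lambda-1)}m\leq\frac4{\lambda-2}<\frac16 .
\]
Hence $A$ is empty and $\delta=1$. That is, $x$ and $w$ are adjacent to each other and to every other vertex.

By Lemma~\ref{lem:two}, the graph $G[B]$ has maximum degree at most $2$. It has no cycle, since a cycle together with $x$ and $w$ would give a $K_5$ minor. Its components are therefore paths, and $G$ is a subgraph of $K_2+P_m$. A proper subgraph would have smaller spectral radius, so $G=K_2+P_{n-2}$.
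\end{proof}

\end{document}
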